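\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ima}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title[Hecke modifications and the P=C conjecture]{On Hecke modifications of
1-dimensional sheaves on $\mathbb{P}^2$ and the P=C conjecture.}
\author{Claude}
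\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $d$ and $\chi$ be coprime. The cohomology of the moduli space $M(d,\chi)$
of stable 1-dimensional sheaves on $\p^2$ carries a perverse filtration and a
Chern filtration, and Yuan proved that they agree on $H^{*\leq 4}$ for
$d\geq 4$. We give a short proof of this theorem. From Hecke modifications we
build one operator which acts as multiplication by $k$ on the $k$-th graded
piece of each filtration, so that both filtrations are the same sums of
eigenspaces. If one also quotes the support theorem of Maulik-Shen, the same
proof gives ``P=C'' on $H^{*\leq 2d-4}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Perverse filtration and endomorphisms.}
All schemes are over $\bc$, and cohomology has rational coefficients.

Let $f:X\ra Y$ be a projective morphism of smooth varieties whose fibers all
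have dimension $g$, and put $b=\dim Y$. The Decomposition theorem \cite{BBD}
gives
\[Rf_*\bq_X\cong\bigoplus_{k=0}^{2g}\cp_k[-k-b],\qquad
\cp_k:={}^p\mathcal{H}^{k+b}(Rf_*\bq_X),\]
where the perverse sheaf $\cp_k$ is semisimple and Verdier dual to
$\cp_{2g-k}$. The \emph{perverse filtration} is
\begin{equation}\label{defp}
\begin{aligned}
P_kH^m(X)&:=\Ima\big\{\bh^m(Y,{}^p\tau_{\leq k+b}Rf_*\bq_X)\ra H^m(X)\big\}\\
&\ \cong\bigoplus_{i\leq k}\bh^{m-i-b}(Y,\cp_i).
\end{aligned}
\end{equation}
Truncation is a functor. Hence every endomorphism of $Rf_*\bq_X$ preserves
$P_\bullet$, and acts on $\Gr^P_kH^m(X)=\bh^{m-k-b}(Y,\cp_k)$ through the
induced endomorphism of $\cp_k$.

\subsection{Motivation and the main result.}
Let $H$ be the class of a line in $S=\p^2$ and let $(d,\chi)=1$. We consider the
moduli space $M(d,\chi)$ of stable 1-dimensional sheaves on $S$ with first Chern
class $dH$ and Euler characteristic $\chi$. The support map
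$\pi:M(d,\chi)\ra|dH|$ defines a perverse filtration $P_\bullet$ on its
cohomology. The normalized Chern character of a universal sheaf defines classes
$c_k(j)$, recalled in \S\ref{taut}, and the $k$-th step of the \emph{Chern
filtration} $C_\bullet$ is spanned by the products $\prod_ic_{k_i}(j_i)$ with
$\sum_ik_i\leq k$. Kononov-Pi-Shen proposed the following analog of ``P=W''.

\begin{con}[Conjecture 0.3 in \cite{KPS}]\label{kps}
If $d\geq3$, the filtrations $P_\bullet$ and $C_\bullet$ agree on
$H^{*\leq 2d-4}(M(d,\chi))$.
\end{con}

Our purpose is to give a short proof of the main theorem of Yuan \cite{Y2}.

\begin{thm}[Corollary \ref{mainco}]\label{mainintro}
Let $d\geq4$ and $(d,\chi)=1$. Then for all $k$
\[P_kH^{*\leq4}(M(d,\chi))=C_kH^{*\leq4}(M(d,\chi)).\]
\end{thm}

We know of three earlier proofs. Yuan moves the problem to the Hilbert schemes
$S^{[n]}$ and treats the generators of degree 4 one at a time by long inductions
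on $n$, the case $d=4$ being taken from \cite{KPS}. The second proof gives all
of Conjecture \ref{kps}: Maulik-Shen-Yin \cite{MSY} obtain
$C_\bullet\subset P_\bullet$ from a Fourier theory for compactified Jacobians,
and Pi-Shen-Si-Zhang \cite{PSSZ} deduce equality by computing
$\dim\Gr^P_k$. Finally Zhao \cite{Zh} proves ``P=C'' in all degrees and for all
del Pezzo surfaces, using the multiplicativity of $P_\bullet$ and a bound for the
class of the diagonal which comes from Quot schemes on an elliptic curve.

Our strategy is to obtain both inclusions at once from a single operator $\Phi$.
Given a sheaf on an integral curve, pass $d$ times to a subsheaf of colength one
and then tensor with $\mo_S(1)$. This changes neither the support nor the Euler
characteristic. With suitable divisor classes inserted, this correspondence
gives an endomorphism $\Phi$ of $R\pi_*\bq$ over the integral curves. We apply
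the Leibniz rule twice: on the Jacobian of a smooth curve to see that $\Phi=k$
on $\Gr^P_k$, and on products of tautological classes to see that $\Phi=k$ on
$\Gr^C_k$. No Hilbert schemes, Fourier transforms, Betti numbers of $M(d,\chi)$
or multiplicativity of $P_\bullet$ are needed, and the little we need about
supports is proved directly.

\begin{rem}
The closest earlier work is the proof of ``P=W'' by
Hausel-Mellit-Minets-Schiffmann \cite{HMMS}, to whom we owe the idea of
comparing the two filtrations through Hecke correspondences over integral
curves. They extract an $\mathfrak{sl}_2$-triple from an algebra of Hecke
operators for Higgs bundles. Our $\Phi$ plays the role of the semisimple element
of that triple, but it is written down directly and no commutation relation is
used. For one compactified Jacobian, Rennemo \cite{Ren} splits the perverse
filtration by operators which add and remove points, and Yuan \cite{Y3}
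describes this splitting by eigenvalues.
\end{rem}

\subsection{The plan of the paper.}
In \S2 we study the two filtrations and reduce Theorem \ref{mainintro} to two
properties of $\Phi$. In \S3 we prove two formulas for Hecke modifications and
define $\Phi$. The two properties are checked in \S4.

\subsection{Notations \& Conventions.}
\begin{itemize}
\item We fix $d\geq3$ and $\chi$ coprime to $d$. We write $M=M(d,\chi)$,
$B=|dH|$, $b=\dim B$ and $g=(d-1)(d-2)/2$.
\item $B^{sm}\subset B^{int}\subset B$ are the open sets of smooth and of
integral curves, and $M^{int}:=\pi^{-1}(B^{int})$.
\item Evident pullbacks are omitted. For $y\in H^*(S\times T)$, we write
$\int_{H^j}y$ for the pushforward of $H^jy$ to $T$.
\item $\p(\F)$ parametrizes the rank one quotients of a sheaf $\F$.
\end{itemize}

\section{The two filtrations on the cohomology of $M(d,\chi)$.}

\subsection{Perverse filtration over the integral curves.}
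We use the following basic facts. The variety $M$ is smooth and projective of
dimension $b+g$, and there is a universal sheaf $\E$ on $S\times M$ \cite{LP}.
All fibers of $\pi$ have dimension $g$ \cite[Corollary 1.3]{Y1}. The fiber over
an integral curve $C$ is the compactified Jacobian of rank one torsion-free
sheaves on $C$, and it is irreducible \cite{AIK}. Over $B^{sm}$ the map $\pi$ is
smooth.

The first lemma is well known, cf.\ \cite[Corollary 5.3]{MSY}.

\begin{lemma}\label{res}
For $m\leq2d-4$ the restriction $H^m(M)\ra H^m(M^{int})$ is injective, and
$P_kH^m(M)=H^m(M)\cap P_kH^m(M^{int})$.
\end{lemma}
\begin{proof}
For $0<e<d$, the sums of a curve of degree $e$ and a curve of degree $d-e$ have
codimension $e(d-e)\geq d-1$ in $B$. So $M\setminus M^{int}$ has codimension at
least $d-1$, which gives the injectivity. The second statement follows because
restriction respects the direct sum in (\ref{defp}).
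\end{proof}

In low degrees, the action of an endomorphism on $\Gr^P$ can be read off from
the smooth fibers.

\begin{lemma}\label{supp}
Let $\Phi$ be an endomorphism of $R\pi_*\bq_{M^{int}}$ on $B^{int}$ which acts
as multiplication by $k$ on $H^k(\pi^{-1}(C))$ for every $C\in B^{sm}$. Then
$\Phi$ acts as multiplication by $k$ on $\Gr^P_kH^m(M^{int})$ for $m\leq4$.
\end{lemma}
\begin{proof}
We work over $B^{int}$. On $B^{sm}$ we have $\cp_k=R^k\pi_*\bq[b]$, so the
endomorphism $\Phi-k$ of $\cp_k$ vanishes there. Its image is thus a sum of
simple summands of $\cp_k$ supported in the discriminant. Let $\cq$ be one of
them, with support $Z$ of codimension $c\geq1$. Its cohomology sheaves lie in
degrees $\geq c-b$, so $\bh^{m-k-b}(\cq)=0$ for $m<k+c$. It suffices to prove
$k>c$ and $c\geq2$, since then $k+c\geq5$.

The first inequality is due to Goresky-MacPherson. The dual of $\cq$ is a
summand of $\cp_{2g-k}$, and contributes a nonzero summand to $H^{2g-k+c}$ of
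the fiber over a general point of $Z$. This fiber is irreducible of dimension
$g$, so its cohomology in degrees $\geq2g$ is 1-dimensional, and it is used up
by the summand $\bq[b]$ of $\cp_{2g}$. Hence $2g-k+c<2g$.

Suppose $c=1$. Then a general point of $Z$ is an integral curve with one node.
The fiber over it is the disjoint union of the Jacobian of the normalization and
a $\bc^*$-bundle over that Jacobian. So the sum of its Betti numbers is at most
$3\cdot2^{2g-2}$. On the other hand, a nearby smooth fiber has cohomology
$\bigwedge^*V$ with $\dim V=2g$. By the Picard-Lefschetz formula
$V=V'\oplus V''$, where $\dim V'=2$ and the local monodromy is unipotent on $V'$
and trivial on $V''$. The invariants in $\bigwedge^*V'\otimes\bigwedge^*V''$
have dimension at least $3\cdot2^{2g-2}$, and they occur in the stalks of the
summands with full support. This leaves no room for $\cq$, a contradiction.
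\end{proof}

\subsection{Tautological classes.}\label{taut}
By a \emph{family} over a quasi-projective scheme $T$ we mean a $T$-flat
coherent sheaf $\F$ on $S\times T$ whose fibers are pure of dimension 1, with
first Chern class $dH$ and constant Euler characteristic. The fibers have
projective dimension one, so there is a resolution
\begin{equation}\label{resol}0\ra V_1\ra V_0\ra\F\ra0\end{equation}
by vector bundles of equal rank $r$, which stays exact under base change. We
have $\ch_0(\F)=0$ and $\ch_1(\F)=dH+\xi$, where $\xi\in H^2(T)$ is the pullback
of the hyperplane class of $B$ by the support map.

Since $d\neq0$, there is a unique $\alpha\in\bq H\oplus H^2(T)$ such that
$\ch_2(\F)+(dH+\xi)\alpha$ is pulled back from $T$. Following \cite{PS}, put
\[\ch^\alpha(\F):=\ch(\F)e^\alpha,\qquad
c_k(j):=\int_{H^j}\ch^\alpha_{k+1}(\F)\in H^{2(k+j-1)}(T)\quad(k,j\geq0).\]
Thus $c_k(j)=0$ for $j\geq3$, and
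\begin{equation}\label{low}
c_0(0)=0,\quad c_0(1)=d,\quad c_0(2)=\xi,\quad c_1(0)=c_1(1)=0.
\end{equation}
By the uniqueness of $\alpha$, the $c_k(j)$ commute with base change, and do not
change when $\F$ is tensored with a line bundle from $S$ or from $T$.

We call $\prod_ic_{k_i}(j_i)$ a \emph{monomial of weight} $\sum_ik_i$, and write
$C_k(\F)\subset H^*(T)$ for the span of the monomials of weight $\leq k$. For
$\F=\E$ this is the Chern filtration of $H^*(M)$. It is exhaustive, because the
$c_k(j)$ generate the ring $H^*(M)$ (\cite{Bea}, \cite[Theorem 0.2]{PS}).

\begin{rem}
In \cite{KPS,Y2} only a minimal set of generators is used to form monomials. The
classes of degree $\leq2d-4$ left out of that set are constants by (\ref{low}),
so the filtration on $H^{*\leq2d-4}(M)$ is the same. The second normalization in
\cite{Y2} also gives the same filtration: it adds a combination of $H$ and $\xi$
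to $\alpha$, which changes $c_k(j)$ by an element of $C_{k-1}$.
\end{rem}

\subsection{The reduction to one operator.}
The following theorem will be proved in \S4.

\begin{thm}\label{main}
There is an endomorphism $\Phi$ of $R\pi_*\bq_{M^{int}}$ on $B^{int}$ such that
for all $k$
\begin{itemize}
\item[(1)] $\Phi(u)\equiv ku$ modulo $C_{k-1}$ for every monomial
$u\in H^*(M^{int})$ of weight $k$;
\item[(2)] $\Phi$ acts as multiplication by $k$ on $H^k(\pi^{-1}(C))$ for every
$C\in B^{sm}$.
\end{itemize}
\end{thm}

\begin{coro}\label{mainco}
If $d\geq4$, then $P_kH^m(M)=C_kH^m(M)$ for all $m\leq4$ and all $k$.
\end{coro}
\begin{proof}
Suppose an operator $\Phi$ preserves a finite exhaustive filtration
$0=F_{-1}\subset F_0\subset\cdots$ of a $\bq$-vector space and acts as $i$ on
$F_i/F_{i-1}$ for each $i$. Then $Q_k:=\Phi(\Phi-1)\cdots(\Phi-k)$ kills $F_k$
and is invertible on the quotient by $F_k$, so $F_k=\ker Q_k$.

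By Theorem \ref{main} (2) and Lemma \ref{supp}, this applies to $P_\bullet$ on
$H^m(M^{int})$. As $m\leq4\leq2d-4$, Lemma \ref{res} makes $H^m(M)$ a subspace
of $H^m(M^{int})$, and by Theorem \ref{main} (1) the same observation applies to
$C_\bullet$ on this subspace. Therefore
\[C_kH^m(M)=H^m(M)\cap\ker Q_k=H^m(M)\cap P_kH^m(M^{int}),\]
which is $P_kH^m(M)$ by Lemma \ref{res}.
\end{proof}

\begin{rem}
The bound $m\leq4$ comes only from Lemma \ref{supp}. By
\cite[Theorem 0.4]{MS}, every simple summand of every $\cp_k$ has support $B$.
If we quote this, then $\Phi-k$ vanishes on $\cp_k|_{B^{int}}$ and Lemma
\ref{supp} holds for all $m$. The proof above then works for $m\leq2d-4$, and
gives a new proof of the whole of Conjecture \ref{kps}.
\end{rem}

\section{Some properties of Hecke modifications.}

\subsection{The incidence scheme.}\label{inc}
Let $\F$ be a family over $T$. The scheme $X:=\p(\F)$ parametrizes the length
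one quotients of the fibers of $\F$. It has a projection
$\sigma=(\rho,p):X\ra S\times T$ and a quotient line bundle
$\sigma^*\F\ra\cl$. Define three classes in $H^2(X)$ by
\[h:=\rho^*H,\qquad \ell:=c_1(\cl)+\sigma^*\alpha,\qquad
\omega:=\tfrac d2h-\ell.\]

We can integrate along $p$ whether or not $X$ is smooth. By (\ref{resol}), $X$
is the zero scheme of a section of $V_1^\vee(1)$ on $Y:=\p(V_0)$, and the
projection $q:Y\ra T$ is smooth and projective of relative dimension $r+1$. The
pullback of the Thom class by this section lies in
$H^{2r}_X(Y)=\operatorname{Hom}(\bq_X,\bq_Y[2r])$. Applying $Rq_*$ and
integrating along the fibers of $q$, we get a morphism of complexes
\[p_!:Rp_*\bq_X\ra\bq_T[-2].\]
It commutes with base change in $T$, and on cohomology it satisfies
\begin{equation}\label{gys}
p_!(y|_X)=q_*\big(y\cdot c_{top}(V_1^\vee(1))\big)\quad\text{for }y\in H^*(Y).
\end{equation}
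If $T$ is smooth and $\F$ is a line bundle on $C\times T$ for a smooth curve
$C\subset S$, then $X=C\times T$ is cut out transversally, and $p_!$ is the
usual integration $\int_C$.

The next lemma is a standard Segre class computation, cf.\
\cite[Lemma 1.1]{EGL} and, for the same class $\ell$, \cite[\S1.3]{Zh}.

\begin{lemma}\label{push}
For $j,k\geq0$ we have $p_!(h^j\ell^k)\equiv k!\,c_k(j)$ modulo $C_{k-1}(\F)$.
Moreover
\[p_!(h)=d,\qquad p_!(\omega)=0,\qquad p_!(h\omega)=-\tfrac d2\xi.\]
\end{lemma}
\begin{proof}
Let $v_s$ and $w_s$ $(1\leq s\leq r)$ be the Chern roots of $V_0$ and $V_1$,
each increased by $\alpha$. Extend $\ell$ to $Y$ as $c_1(\mo_Y(1))+\alpha$. Then
$c_{top}(V_1^\vee(1))=\prod_s(\ell-w_s)$. Also $\prod_s(\ell-v_s)=0$, so the
pushforward of $\ell^{r-1+i}$ to $S\times T$ is the part of degree $i$ of
$\prod_s(1-v_s)^{-1}$. By (\ref{gys}),
\[p_!(h^j\ell^k)=\int_{H^j}\Big[\prod_s\frac{1-w_s}{1-v_s}\Big]_{k+1}
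=\int_{H^j}\Big[\exp\sum_{n\geq1}(n-1)!\,\ch^\alpha_n(\F)\Big]_{k+1},\]
where $[\ ]_{k+1}$ is the component in $H^{2k+2}$. The linear term of the
exponential gives $k!\,c_k(j)$. A product of $i\geq2$ factors has K\"unneth
components of weight $k+1-i\leq k-1$. This proves the congruence.

For $k=0,1$ the formula and (\ref{low}) give $p_!(h)=d$, $p_!(h^2)=\xi$,
$p_!(\ell)=d^2/2$ and $p_!(h\ell)=d\xi$. The three equalities follow.
\end{proof}

Let $W_k\subset H^*(X)$ be the span of the classes $h^j\ell^iu$ with $i,j\geq0$
and $u\in C_{k-i}(\F)$. Clearly $W_kW_{k'}\subset W_{k+k'}$. By (\ref{gys}) we
have $p_!(h^j\ell^iu)=p_!(h^j\ell^i)u$, so Lemma \ref{push} gives
\begin{equation}\label{wc}p_!W_k\subset C_k(\F).\end{equation}

\subsection{A recursion relation.}
Let $\delta=(\rho,id_X):X\ra S\times X$. The \emph{Hecke modification} $\F'$ of
$\F$ is defined by the exact sequence on $S\times X$
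\begin{equation}\label{hecke}0\ra\F'\ra(id_S\times p)^*\F\ra\delta_*\cl\ra0.
\end{equation}
The last two terms are flat over $X$. So $\F'$ is a family over $X$, whose
fibers are the colength one subsheaves of the fibers of $\F$. Denote its
tautological classes by $c'_k(j)$.

\begin{lemma}\label{rec}
We have $c'_k(j)\equiv c_k(j)+\epsilon_k(j)$ modulo $W_{k-2}$, where
$\epsilon_0(j)=0$ and for $k\geq1$
\[\epsilon_k(j)=\frac1dc_{k-1}(j+1)+\Big(\frac hd-\frac{\xi}{d^2}\Big)c_{k-1}(j)
-\frac{h^j\ell^{k-1}}{(k-1)!}\in W_{k-1}.\]
\end{lemma}
\begin{proof}
The class of the diagonal of $S\times S$ pulls back to $\Delta:=H^2+Hh+h^2$ on
$S\times X$, and $\Delta H=\Delta h$. By (\ref{hecke}) and
Grothendieck-Riemann-Roch for the diagonal,
\[\ch(\F')e^\alpha=\ch^\alpha(\F)-\Delta\,e^\ell\,t,\]
where $t=\rho^*\operatorname{td}(S)^{-1}$ is a polynomial in $h$ with constant
term 1. Put $\beta:=(H+h)/d-\xi/d^2$. Then $(dH+\xi)\beta-\Delta$ is pulled back
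from $X$, so $\alpha+\beta$ is the normalizing class of $\F'$. Hence
\[c'_k(j)=\int_{H^j}\big[(\ch^\alpha(\F)-\Delta\,e^\ell\,t)\,e^\beta\big]_{k+1}.\]
For $k=0$ this is $c_0(j)$. Let $k\geq1$. The K\"unneth components of $\beta$,
$\Delta$ and $t$ lie in $W_0$, so modulo $W_{k-2}$ there remains
\[\int_{H^j}\Big(\ch^\alpha_{k+1}(\F)+\beta\ch^\alpha_k(\F)
-\Delta\frac{\ell^{k-1}}{(k-1)!}\Big)=c_k(j)+\epsilon_k(j).\qedhere\]
\end{proof}

\subsection{The operator $\Phi$.}
For any family $\F$ we have two maps $H^*(X)\ra H^*(T)$ of degree zero,
\[A(y):=\tfrac1dp_!(hy),\qquad N(y):=p_!(\omega y).\]
A class in $H^2(X)$ is a morphism $\bq_X\ra\bq_X[2]$, so $A$ and $N$ come from
morphisms $Rp_*\bq_X\ra\bq_T$.

Start with $X_0:=M^{int}$ and $\F_0:=\E|_{S\times M^{int}}$. For
$1\leq i\leq d$ put $X_i:=\p(\F_{i-1})$ and $\F_i:=\F_{i-1}'$, and let
$A_i,N_i:H^*(X_i)\ra H^*(X_{i-1})$ be the two maps above. The fibers of
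$\F_d\otimes\mo_S(1)$ are rank one torsion-free sheaves on integral curves,
hence stable, and their Euler characteristic is $(\chi-d)+d=\chi$. They define a
classifying map $a:X_d\ra M^{int}$. We put
\begin{equation}\label{defphi}
\Phi:=N_1\circ A_2\circ\cdots\circ A_d\circ a^*.
\end{equation}
All the $X_i$ are projective over $B^{int}$. The modifications do not change the
support, so $a$ is a map over $B^{int}$. Hence each factor in (\ref{defphi}) is
a morphism between direct images of constant sheaves on $B^{int}$, and $\Phi$ is
an endomorphism of $R\pi_*\bq_{M^{int}}$.

\section{Proof of the main theorem.}

\subsection{The computation for the tautological classes.}

\begin{lemma}\label{leib}
Let $\F$ be a family. Let $u=\prod_ic_{k_i}(j_i)$ be a monomial of weight $k$,
and let $u'=\prod_ic'_{k_i}(j_i)$ be the same monomial for $\F'$. Then
\[A(u')\equiv u\quad\text{and}\quad N(u')\equiv ku\quad\text{modulo }C_{k-1}(\F).\]
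\end{lemma}
\begin{proof}
Let $u_i$ be the product $u$ with its $i$-th factor left out. By Lemma
\ref{rec},
\begin{equation}\label{uprime}
u'\equiv u+\sum_i\epsilon_{k_i}(j_i)\,u_i\quad\text{modulo }W_{k-2}.
\end{equation}
In particular $u'-u\in W_{k-1}$. So $A(u')\equiv u$ by (\ref{wc}) and
$p_!(h)=d$.

Next let $n\geq1$. By Lemma \ref{push} we have $N(1)=0$ and $N(h)\in C_0(\F)$,
so $N$ sends the first two terms of $\epsilon_n(j)$ into $C_{n-1}(\F)$. For the
last term we use $\omega\equiv-\ell$ modulo $W_0$, and get
\[N(\epsilon_n(j))\equiv\frac{p_!(h^j\ell^n)}{(n-1)!}\equiv n\,c_n(j)
\quad\text{modulo }C_{n-1}(\F).\]
Now apply $N$ to (\ref{uprime}). We have $N(u)=N(1)u=0$, and
$N(W_{k-2})\subset p_!W_{k-1}\subset C_{k-1}(\F)$. Therefore
$N(u')\equiv\sum_ik_i\,c_{k_i}(j_i)\,u_i=ku$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
The family $(id_S\times a)^*\E$ differs from $\F_d$ by line bundles from $S$ and
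from $X_d$. So $a^*u$ is the monomial $u$ formed for $\F_d$. By Lemma
\ref{leib}, the maps $A_i$ and $N_i$ send $C_n(\F_i)$ to $C_n(\F_{i-1})$ for all
$n$. Applying that lemma to $A_d,\dots,A_2$ and finally to $N_1$, we obtain
$\Phi(u)\equiv ku$ modulo $C_{k-1}(\F_0)$.
\end{proof}

\subsection{The computation for a smooth fiber.}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Let $C\in B^{sm}$ and $J:=\pi^{-1}(C)=\operatorname{Pic}^{\chi+g-1}(C)$. The
sheaf $\E$ restricts to a Poincar\'e bundle $\cu$ on $C\times J$. By proper base
change we may compute $\Phi$ on $H^*(J)$ after restricting all the $X_i$ to $J$.
Then $X_i$ becomes $C^i\times J$, each $p_!$ becomes $\int_C$ by \S\ref{inc},
and
\[a(x_1,\dots,x_d,L)=L(H-x_1-\cdots-x_d).\]
Fix a point $o\in C$. The class $h/d$ is the class of $o$, so $A_i$ is the
restriction to $x_i=o$. Hence $\Phi(y)=\int_C\omega\cdot\mu^*y$, where
\[\mu:C\times J\ra J,\qquad\mu(x,L)=L(H-x-(d-1)o).\]

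Since $\xi|_J=0$, Lemma \ref{push} gives $\int_C\omega=\int_Ch\omega=0$. This
says that $\omega$ lies in $H^1(C)\otimes H^1(J)$. The classes $h$ and $\alpha$
have no component there, so $\omega=-\gamma$, where $\gamma$ is the component of
$c_1(\cu)$ in $H^1(C)\otimes H^1(J)$. Writing $Dy$ for the component of $\mu^*y$
in $H^1(C)\otimes H^*(J)$, we get
\[\Phi(y)=-\int_C\gamma\cdot Dy.\]
The component of $\mu^*y$ in $H^0(C)\otimes H^*(J)$ is $y$, because $\mu(x,-)$
is a translation of $J$. So $D(yz)=Dy\cdot z+y\cdot Dz$, and $\Phi$ is a
derivation of $H^*(J)=\bigwedge^*H^1(J)$. It remains to show that $\Phi$ is the
identity on $H^1(J)$.

For $e\in H^1(C)$ put $y_e:=\int_Cc_1(\cu)\,e=\int_C\gamma\,e\in H^1(J)$. On
$C\times(C\times J)$ the bundle $(id_C\times\mu)^*\cu$ is $\cu(-\Delta_C)$, with
$\Delta_C\subset C\times C$ the diagonal, up to line bundles from $C$ and from
$C\times J$. These two line bundles contribute nothing when we multiply $c_1$ by
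$e$ and integrate over the first factor. Hence
\[\mu^*y_e=y_e-e,\qquad\text{that is,}\qquad Dy_e=-e.\]
Thus $e\mapsto y_e$ is injective, so it maps onto the $2g$-dimensional space
$H^1(J)$, and $\Phi(y_e)=\int_C\gamma\,e=y_e$.
\end{proof}

\end{document}
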